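# The Betti numbers and rational homotopy type of free group character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Betti numbers and mixed Hodge numbers of the character variety $\mathrm{Hom}(F_r,G)/\!\!/G$ for every connected complex reductive group $G$ and every $r$. For simple $G$ we show that it is rationally a wedge of spheres, which determines all rational homotopy groups for all $G$. We also prove the conjecture of Florentino, Lawton and Ramras that $\pi_2$ always vanishes. Their expectation that $\pi_3,\pi_4,\pi_5$ vanish holds rationally for all $G$ and integrally for $\mathrm{GL}_n$ and $\mathrm{SL}_n$, but fails for $\mathrm{PGL}_2$.

## 1. Introduction

Let $G$ be a connected complex reductive group with maximal compact subgroup $K$, and let $r\ge1$. The character variety $\mathfrak X_r(G)=G^r/\!\!/G$ deformation retracts onto the conjugation quotient $\mathfrak X_r(K)=K^r/K$ [FL].

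### Previous results

- Biswas and Lawton [BL] showed that $\pi_1\mathfrak X_r(G)=\pi_1(G/[G,G])^r$.
- Baird [Ba] computed the Poincaré polynomial for $\mathrm{SL}_2$ and all $r$. Florentino and Lawton [FL] showed that $\mathfrak X_3(\mathrm{SL}_2)\simeq S^6$ and $\mathfrak X_2(\mathrm{SL}_3)\simeq S^8$. To our knowledge, up to isogeny these are the only cases with $G$ simple and $r\geq 2$ in which the Betti numbers were known.
- Florentino, Lawton and Ramras proved that $\pi_2=0$ for $\mathrm{GL}_n$ and $\mathrm{SL}_n$. They conjectured this for all connected real reductive groups, and for complex $G$ they expected $\pi_k=0$ for $2\le k\le5$ [FLR, §5.2]. Guérin, Lawton and Ramras [GLR] computed homotopy groups of the smooth locus in a range.
- The $E$-polynomials are known in type A [MR, FNZ]; see the survey [Z]. Intersection cohomology is accessible through Donaldson–Thomas theory [BDIKP]. The varieties are singular and noncompact, and neither invariant gives their Betti numbers.

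### New results

Let $T\subset K$ be a maximal torus, with Lie algebra $\mathfrak t$, normalizer $N$ and Weyl group $W$. A *flat* is an intersection $F\subset\mathfrak t$ of root hyperplanes, including $\mathfrak t$ itself. Let $W_F$ be its pointwise stabilizer. Let $\mathcal I_F^d$ be the space of basic invariants of $W_F$ of degree $d$, that is, the degree $d$ part of $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the augmentation ideal of $\mathbb R[\mathfrak t]^{W_F}$.

For $w\in W$, let $\mathcal F_w$ be the poset of flats with $wF=F$, ordered by inclusion, and let $\mu_w$ be its Möbius function. Put

$$
\Phi(q,u)=\frac1{|W|}\sum_{w\in W}\ \sum_{\substack{F,F'\in\mathcal F_w\\ F\subseteq F'}}\mu_w(F,F')\,\frac{\det(1-qw\mid F)}{\det(1-qw\mid\mathfrak t)}\prod_d\det\big(1+uq^{d-1}w\mid\mathcal I_{F'}^d\big)^r. \tag{1}
$$

Write $MH(X)=\sum h^{a,b}(H^k(X))\,t^kx^ay^b$ for the mixed Hodge polynomial of ordinary cohomology. Its value at $x=y=1$ is the Poincaré polynomial $P_t(X)$. We call a group *simple* if its Lie algebra is simple.

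**Theorem A.** *Let $G$ be simple of rank $\ell$. Then $Q=(-1)^\ell(\Phi-1)$ is a polynomial with nonnegative integer coefficients, and*
$$MH(\mathfrak X_r(G))=1+t^\ell\,Q(t^2xy,\,txy).$$
*If $G$ is reductive with simple factors $G_i$, then*
$$MH(\mathfrak X_r(G))=(1+txy)^{r\dim Z(G)}\prod_iMH(\mathfrak X_r(G_i)).$$

In particular the cohomology is of Hodge–Tate type, and Langlands dual groups give the same mixed Hodge numbers.

In type A there is a generating function. Let $\mathrm{Exp}\,f=\exp\sum_{k\ge1}f(q^k,s^k,z^k)/k$ be the plethystic exponential, and let $\mathrm{Log}$ be its inverse.

**Corollary B.** *Let $\Phi_n$ be the function (1) for $\mathrm{SL}_n$, so that*
$$P_t(\mathfrak X_r(\mathrm{SL}_n))=1+(-t)^{n-1}\big(\Phi_n(t^2,t)-1\big).$$
*Then*
$$1+(1-s)^r\sum_{n\ge1}\Phi_n(q,-s)z^n=\mathrm{Exp}\Big((1-q)\,\mathrm{Log}\sum_{n\ge0}z^n\prod_{d=1}^n\frac{(1-sq^{d-1})^r}{1-q^d}\Big).$$

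For $\mathrm{SL}_2$ we get
$$\Phi_2=\frac{(1+uq)^r}{1-q^2}-\frac{q(1+u)^r}{2(1-q)}+\frac{q(1-u)^r}{2(1+q)},$$
which gives Baird's formula. Some further cases follow.

| $G$ | $r$ | $P_t(\mathfrak X_r(G))$ |
|---|---|---|
| $\mathrm{SL}_3$ | 2 | $1+t^8$ |
| $\mathrm{SL}_3$ | 3 | $1+6t^8+3t^{10}+3t^{11}+t^{12}+3t^{13}+t^{16}$ |
| $\mathrm{SL}_4$ | 2 | $1+2t^{12}+t^{15}$ |
| $\mathrm{Sp}_4$ | 2 | $1+2t^7+t^{10}$ |
| $G_2$ | 2 | $1+2t^7+t^8+t^{10}+2t^{11}+t^{14}$ |

**Theorem C.** *If $G$ is simple of rank $\ell$, then $\mathfrak X_r(G)$ has the rational homotopy type of a wedge of spheres, each of dimension at least $\max(6,\ell+4)$. Hence its rational homotopy Lie algebra is free, and the ranks $\rho_k$ of its homotopy groups are determined by*
$$\prod_{k\ge1}\big(1-(-t)^k\big)^{(-1)^k\rho_{k+1}}=1-t^{\ell-1}Q(t^2,t).$$
*For reductive $G$, the universal cover of $\mathfrak X_r(G)$ is rationally equivalent to $\prod_i\mathfrak X_r(G_i)$.*

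**Theorem D.**

1. *$\pi_2\mathfrak X_r(G)=0$ for every connected real reductive group $G$. This includes compact and complex reductive groups.*
2. *For connected complex reductive $G$, the group $\pi_k\mathfrak X_r(G)$ is finite for $3\le k\le5$.*
3. *For $G=\mathrm{GL}_n$ or $\mathrm{SL}_n$, we have $\pi_k\mathfrak X_r(G)=0$ for $2\le k\le 5$.*
4. *$\pi_3\mathfrak X_3(\mathrm{PGL}_2)\ne0$.*

The range in part 3 is sharp because $\mathfrak X_3(\mathrm{SL}_2)\simeq S^6$.

### Method

We replace $K^r/K$ by $K^r/T$ and filter by orbit dimension. Equivariant cohomology gives an Euler characteristic of the resulting spectral sequence. The main point is that there is no cancellation: for simple $K$, all reduced cohomology lies in the last column. We deduce this from a vanishing theorem for flag manifolds, Theorem 4.1.

Baird used equivariant formality for $\mathrm{SU}_2$, following Cappell, Lee and Miller. Ayzenberg and Masuda [AM] applied the Atiyah–Bredon sequence to orbit spaces. Lemma 3.1 extends the deletion–contraction argument of Hughes and Swartz [HS] for linear torus actions. Section 8 uses Miller's filtration of the unitary group.

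## 2. Standard tools

Cohomology has rational coefficients through Section 6.

**(T1)** For a compact $K$-manifold $Y$, we have $H^*(Y/K)=H^*(Y/T)^W$. Indeed, the fibres of $Y/N\to Y/K$ are quotients of the $\mathbb Q$-acyclic manifold $K/N$ by compact Lie groups. Such quotients are $\mathbb Q$-acyclic [O], so the Vietoris–Begle theorem applies.

**(T2)** For a compact connected group $L$ with maximal torus $T$, the conjugation map $(L/T)\times_{W_L}T\to L$ is a cohomology isomorphism [R]. If $L$ is semisimple, then $H^*(T)^{W_L}=\mathbb Q$.

**(T3)** Let $Y$ be a compact $T$-manifold with $\dim H^*(Y)=\dim H^*(Y^T)$. Let $Y_i$ be the union of the orbits of dimension at most $i$. Then $H_T^*(Y)$ is free over $H^*(BT)$, with quotient $H^*(Y)$, and the Atiyah–Bredon sequence
$$0\to H_T^*(Y)\to H_T^*(Y_0)\to H_T^{*+1}(Y_1,Y_0)\to H_T^{*+2}(Y_2,Y_1)\to\cdots$$
is exact [Br, AFP].

**(T4)** For an affine $T_{\mathbb C}$-variety $Y$, the map $Y/T\to Y/\!\!/T_{\mathbb C}$ is a homotopy equivalence [N, S].

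**(T5)** For a connected complex reductive group $L$, the ring $H^*(L)$ is exterior on its primitive classes. The primitives of degree $2d-1$ have Hodge type $(d,d)$ and are naturally identified with the basic invariants of degree $d$ [D, §9].

**Lemma 2.1.** *An isogeny $\widetilde G\to G$ induces an isomorphism $H^*(\mathfrak X_r(G))\cong H^*(\mathfrak X_r(\widetilde G))$.*

*Proof.* Let $Z$ be the kernel. Then $K^r/T=(\widetilde K^r/\widetilde T)/Z^r$. The action of $Z^r$ extends to the connected group $\widetilde T^r$ by left translation, so it is trivial on cohomology. Now apply (T1). ∎

This reduces Theorem A to simple groups. The universal cover of $\mathfrak X_r(G)$ is homotopy equivalent to $\mathfrak X_r([G,G])$, by [BL] and [FLR, Theorem 2.10]. So the lemma also proves the last sentence of Theorem C.

## 3. The orbit complex

A *$T$-space* will mean a locally closed invariant semialgebraic subset $U$ of a real representation of $T$. For a closed subgroup $S\subset T$, let $U_{(i)}$ be the union of the $S$-orbits of dimension $i$. The filtration by orbit dimension gives a spectral sequence
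$$E_1^{i,j}=C^{i,j}(U;S):=H_c^{i+j}(U_{(i)}/S)\ \Longrightarrow\ H_c^{i+j}(U/S).$$
We call $(C(U;S),d_1)$ the *orbit complex* and put $\mathcal H^i(U;S)=\bigoplus_jE_2^{i,j}$. This vanishes for $i>\dim S$.

Call $U$ *even* if $C^{i,j}(U;S)=0$ for all $S$, all $i$ and all odd $j$. Suppose $Z\subset U$ is a closed $T$-subspace, and $Z$ and $U\setminus Z$ are even. Then $U$ is even, and by parity the three orbit complexes form a short exact sequence. We obtain an exact sequence
$$\cdots\to\mathcal H^{i-1}(Z;S)\to\mathcal H^i(U\setminus Z;S)\to\mathcal H^i(U;S)\to\mathcal H^i(Z;S)\to\cdots. \tag{2}$$

Let $A\subset\mathfrak t^*$ be a subspace spanned by characters. Let $\mathrm{rk}_SA$ be the dimension of its restriction to $\mathrm{Lie}\,S$.

**Definition.** $U$ is *$A$-pure* if it is even, the subtorus with Lie algebra $A^\perp$ acts trivially, and
$$\mathcal H^i(U;S)=0\quad\text{for every closed }S\subset T\text{ and every }i\ne\mathrm{rk}_SA.$$
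We say *pure* for $\mathfrak t^*$-pure.

A point is $0$-pure. By (2), a space with a finite filtration by closed (or open) $T$-subspaces is $A$-pure if the successive differences are. Purity is preserved by pulling back both the action and $A$ along a surjection of tori. If $U$ is pure, then $H_c^k(U/T)=0$ for $k\not\equiv\dim T\pmod2$.

**Lemma 3.1.** *If $U$ is $A$-pure and $\beta$ is a character, then $U\times\mathbb C_\beta$ is $(A+\mathbb R\beta)$-pure.*

*Proof.* Fix $S$ and put $e=\mathrm{rk}_SA$. If $\beta(S)$ is finite, then $S^0$ acts trivially on $\mathbb C_\beta$ and $S/S^0$ preserves its orientation. Hence
$$C^{i,j}(U\times\mathbb C_\beta;S)\cong C^{i,j-2}(U;S) \tag{3}$$
as complexes, and the claim for $S$ follows.

Otherwise put $S'=S\cap\ker\beta$. Then $(U\times\mathbb C_\beta^\times)/S=(U/S')\times\mathbb R_{>0}$. The $S$-orbit of $(p,1)$ has dimension one more than the $S'$-orbit of $p$. Thus
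$$C^{i,j}(U\times\mathbb C_\beta^\times;S)\cong C^{i-1,j}(U;S').$$
So $C^{i,j}(U\times\mathbb C_\beta;S)$ vanishes for odd $j$, and as in (2) there is an exact sequence
$$\mathcal H^{i-1}(U;S')\to\mathcal H^i(U\times\mathbb C_\beta;S)\to\mathcal H^i(U;S).$$

If $\mathrm{rk}_S(A+\mathbb R\beta)=e$, then $\mathrm{rk}_{S'}A=e-1$, so the middle term vanishes for $i\ne e$.

If $\mathrm{rk}_S(A+\mathbb R\beta)=e+1$, then $\mathrm{rk}_{S'}A=e$, so the middle term vanishes for $i\ne e,e+1$. The spectral sequence of $U\times\mathbb C_\beta$ therefore degenerates at $E_2$. Some circle in $S$ acts trivially on $U$ and nontrivially on $\mathbb C_\beta$. Hence $(U\times\mathbb C_\beta)/S=(U/S)\times[0,\infty)$, which has no compactly supported cohomology. So every $\mathcal H^i(U\times\mathbb C_\beta;S)$ vanishes. ∎

In particular, a complex representation is $A$-pure, where $A$ is the span of its weights.

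## 4. A vanishing theorem for flag manifolds

Let $K$ be simple of rank $\ell$. Identify the set $\Delta$ of simple roots with the Dynkin diagram, whose underlying graph is a tree. Let $\mathcal B=K/T$, with base point $o$.

The Schubert cell of $w\in W$ is a complex representation of $T$ whose weights are roots. Its *support* is the set of simple roots occurring in a reduced word $w=s_{i_1}\cdots s_{i_m}$. Its weights are $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, so they have the same span as its support.

The cells with support in $J\subset\Delta$ form the closed flag manifold $\mathcal B_J$ of the corresponding Levi subgroup. If $J=J'\sqcup J''$ with no edge between the two parts, then $\mathcal B_J=\mathcal B_{J'}\times\mathcal B_{J''}$, compatibly with cells and with the $T$-action.

Let $a$ be a leaf of $\Delta$, meaning a vertex with at most one neighbour. For connected $I\subset\Delta$ containing $a$, let $U(\Delta,a,I)$ be the union of the cells whose support contains $\{a\}\cup(\Delta\setminus I)$. It is open in $\mathcal B$.

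**Theorem 4.1.** *The space $R=\mathcal B\setminus\{o\}$ is pure, and so is every $U(\Delta,a,I)$.*

*Proof.* We use induction on $\ell$. For $\ell=1$ both spaces are $\mathbb C_\alpha$. Let $\ell\ge2$. Number the vertices $1,\dots,\ell$ so that $a=1$, every initial segment is connected, and $I$ is an initial segment. Put
$$U_k=U(\Delta,1,\{1,\dots,k\}),\qquad A_k=\operatorname{span}(\Delta\setminus\{k\}).$$

**Step 1: the filtration $U_1\subset\dots\subset U_\ell\subset R$.** The cells of $U_1$ have full support, so $U_1$ is pure. The difference $D_1=R\setminus U_\ell$ equals $\mathcal B_{\Delta\setminus\{1\}}\setminus\{o\}$. It is $A_1$-pure by induction, since $\Delta\setminus\{1\}$ is connected.

For $2\le k\le\ell$, the difference $D_k=U_k\setminus U_{k-1}$ consists of the cells whose support contains $1,k+1,\dots,\ell$ but not $k$. Let $\Delta'$ be the component of $\Delta\setminus\{k\}$ containing $1,\dots,k-1$. Let $\Delta''$ be the union of the other components. Then
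$$D_k=U(\Delta',1,\{1,\dots,k-1\})\times E,$$
where $E$ is the union of the cells with support exactly $\Delta''$. By induction, and by Lemma 3.1 applied to each cell of $E$, the space $D_k$ is $A_k$-pure.

It follows that $R$ is even and that
$$\mathcal H^i(R;T)=0\quad\text{unless } i\in\{\ell-1,\ell\}. \tag{4}$$

**Step 2: $R\times\mathbb C_\beta$ is pure for every character $\beta\ne0$.** Conjugation by $N$ preserves $R$ and twists the $T$-action by $W$. So we may assume that $\beta$ is dominant. Since $\Delta$ is connected, the inverse Cartan matrix has strictly positive entries. Thus every simple root occurs in $\beta$ with positive coefficient, and $A_k+\mathbb R\beta=\mathfrak t^*$ for all $k$. Now apply Lemma 3.1 to $U_1,D_1,\dots,D_\ell$.

**Step 3: proper subgroups.** If $S\neq T$, choose $\beta\ne0$ trivial on $S$. Step 2 and (3) give $\mathcal H^i(R;S)=0$ for $i\ne\dim S$.

**Step 4: the full torus.** By (4), the spectral sequence for $R/T$ degenerates at $E_2$. To prove $\mathcal H^{\ell-1}(R;T)=0$, it therefore suffices to show that $H_c^k(R/T)=\widetilde H^k(\mathcal B/T)$ vanishes for $k\not\equiv\ell\pmod 2$. We may assume $k>0$.

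Every cell of $R$ has a nonzero weight. By Step 2 and Lemma 3.1, the space $R\times R$ is pure, so $H_c^k((R\times R)/T)=0$. Restriction to $\mathcal B\vee\mathcal B$ therefore embeds $H^k((\mathcal B\times\mathcal B)/T)$ in $H^k(\mathcal B/T)^{\oplus2}$. Consequently every class in $H^k((\mathcal B\times\mathcal B)/T)$ has the form $\mathrm{pr}_1^*c_1+\mathrm{pr}_2^*c_2$.

Let $c\in H^k(\mathcal B/T)$, and consider
$$m:(\mathcal B\times\mathcal B)/T\to\mathcal B/T=T\backslash K/T,\qquad (gT,hT)\mapsto Tg^{-1}hT.$$
Write $m^*c=\mathrm{pr}_1^*c_1+\mathrm{pr}_2^*c_2$. For $n\in N$, restrict this identity to $(\{nT\}\times\mathcal B)/T\cong\mathcal B/T$. There $\mathrm{pr}_1$ is constant, $\mathrm{pr}_2$ is the identity, and $m$ is left translation by $n^{-1}$. Hence $(n^{-1})^*c=c_2$ for all $n$, so $c$ is $W$-invariant. By (T1), $c\in H^k(\mathcal B/K)=0$. This proves that $R$ is pure.

**Step 5: the spaces $U_k$.** Each $U_k$ is even. It is obtained from the next term of the filtration by removing a closed set $D_j$. We have $\mathcal H^{i-1}(D_j;S)=0$ for $i<\dim S$, because $\mathrm{rk}_SA_j\ge\dim S-1$. By (2) and descending induction, every $U_k$ is pure. One of them is $U(\Delta,a,I)$. ∎

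**Corollary 4.2.** *$\mathcal H^0(\mathcal B^r;T)=\mathbb Q\cdot1$, and $\mathcal H^i(\mathcal B^r;T)=0$ for $0<i<\ell$.*

*Proof.* The complement of $(o,\dots,o)$ is filtered with pieces $R\times\mathcal B^j$. These are pure by Theorem 4.1 and Lemma 3.1. Apply (2), noting that $1$ is a cocycle. ∎

## 5. Proof of Theorem A and Corollary B

For now $K$ is any compact connected group. Put $M=K^r$. For a flat $F$, let $T_F$ be the subtorus with Lie algebra $F$, and let $L_F$ be its centralizer. Put
$$M^F=M^{T_F}=L_F^r,\qquad M^{>F}=\bigcup_{F'\supsetneq F}M^{F'},\qquad C_F=H^*(M^F/T,M^{>F}/T).$$
The centralizer of any subtorus $S$ is $L_F$, where $F$ is the smallest flat containing $\mathrm{Lie}\,S$. So the identity component of each stabilizer on $M$ is some $T_F$. Hence
$$C^{i,*}(M;T)=\bigoplus_{\operatorname{codim}F=i}C_F^{*+i}.$$

**Lemma 5.1.** *There is a natural isomorphism $H_T^*(M^F,M^{>F})\cong C_F\otimes H^*(BT_F)$. It is equivariant for the setwise stabilizer of $F$ in $W$.*

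*Proof.* Let $T'\subset T$ be the maximal torus of $[L_F,L_F]$. The map $T'\times T_F\to T$ is an isogeny, so it does not change equivariant cohomology. The factor $T_F$ acts trivially on $M^F$. The factor $T'$ acts on $M^F\setminus M^{>F}$ with finite stabilizers and with the same orbits as $T$. Therefore $H^*_{T'}(M^F,M^{>F})=C_F$. ∎

**Proposition 5.2.** *If $K$ is simple of rank $\ell$, the following sequence is exact:*
$$0\to\mathbb Q\to C^{0,*}(M;T)\to\dots\to C^{\ell,*}(M;T)\to\widetilde H^{*+\ell}(M/T)\to0. \tag{5}$$

*Proof.* Let $M'=(\mathcal B\times_WT)^r$, and let $f:M'\to M$ be the conjugation map. For a subtorus $S$ with centralizer $L$, we have $\mathcal B^S=LN/T$. Hence $(\mathcal B\times_WT)^S=(L/T)\times_{W_L}T$. In particular, the description of stabilizers and Lemma 5.1 apply to $M'$ as well.

By (T2), $f$ is a cohomology isomorphism on the fixed set of every subtorus. These fixed sets are closed under intersection, so by Mayer–Vietoris the same holds for their unions. Thus $f$ induces an isomorphism on $H_T^*(M^F,M^{>F})$, and by Lemma 5.1 also on $C_F$. We conclude that
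$$C(M;T)\cong C(M';T)=\big(C(\mathcal B^r;T)\otimes H^*(T^r)\big)^{W^r}.$$
By Corollary 4.2, the only cohomology of this complex below column $\ell$ is $H^*(T^r)^{W^r}=\mathbb Q$, in column $0$. The class $1$ survives, so the spectral sequence degenerates at $E_2$. This gives (5). ∎

**Hodge structures.** Let $Y$ be a union of sets $M^F$, and let $Y_{\mathbb C}\subset G^r$ be the union of their complexifications. The polar decomposition retracts $Y_{\mathbb C}$ onto $Y$, equivariantly for $T$. Using (T4), we get
$$H^*(Y/T)=H^*(Y_{\mathbb C}/\!\!/T_{\mathbb C}),\qquad H_T^*(Y)=H^*_{T_{\mathbb C}}(Y_{\mathbb C}),$$
and likewise for pairs. So these groups carry mixed Hodge structures.

The maps in (5), in Lemma 5.1, in (T1) for $M$ and in (T3) for $M^F$ are built from algebraic pullbacks, products and connecting maps of pairs. They are therefore morphisms of mixed Hodge structures.

For a graded mixed Hodge structure $V$ with an automorphism $w$, let $\operatorname{tr}(w\mid V)$ be the series whose coefficient of $t^kx^ay^b$ is the trace on the $(a,b)$ component of $V^k$. Put $q=t^2xy$ and $u=txy$.

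*Proof of Theorem A.* For $F\in\mathcal F_w$, define
$$h_F(w)=\operatorname{tr}(w\mid H_T^*(M^F)),\qquad c_F(w)=(-t)^{-\operatorname{codim}F}\operatorname{tr}(w\mid C_F).$$
Both $L_F^r$ and its fixed set $T^r$ have total Betti number $2^{r\dim T}$, so (T3) applies to $M^F$. Freeness and (T5) give
$$h_F(w)=\frac{\prod_d\det(1+uq^{d-1}w\mid\mathcal I_F^d)^r}{\det(1-qw\mid\mathfrak t)}.$$

Take traces in the Atiyah–Bredon sequence of $M^F$. Only the summands indexed by $w$-stable flats contribute, so Lemma 5.1 gives
$$h_F(w)=\sum_{F'\in\mathcal F_w,\ F'\supseteq F}\frac{c_{F'}(w)}{\det(1-qw\mid F')}. \tag{6}$$
By Möbius inversion,
$$c_F(w)=\det(1-qw\mid F)\sum_{F'\supseteq F}\mu_w(F,F')h_{F'}(w).$$
Hence, for every $K$,
$$\frac1{|W|}\sum_w\sum_{F\in\mathcal F_w}c_F(w)=\Phi(q,u). \tag{7}$$

If $K$ is simple, taking traces in (5) gives
$$\sum_{F\in\mathcal F_w}c_F(w)=1+(-t)^{-\ell}\operatorname{tr}(w\mid\widetilde H^*(M/T)).$$
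Averaging over $W$ and using (T1), we find
$$\Phi(q,u)=1+(-t)^{-\ell}\big(MH(\mathfrak X_r(G))-1\big).$$
This is the stated formula. Distinct monomials in $q,u$ give distinct monomials in $t,x,y$. So the coefficients of the power series $Q$ are mixed Hodge numbers, and $Q$ is a polynomial with nonnegative integer coefficients. ∎

*Proof of Corollary B.* Take $K=\mathrm U_n$, for which (1) equals $(1+u)^r\Phi_n$. Flats correspond to set partitions of $\{1,\dots,n\}$. Write $C_{(n)}$ for the group $C_F$ of the partition with one block, and put
$$e_n=(-t)^{1-n}\operatorname{tr}\big(1\mid C_{(n)}^{S_n}\big).$$

By the Künneth formula, $C_F$ is the tensor product of the groups $C_{(k)}$ over the blocks, where $k$ is the size of the block. Similarly, $H^*(BT_F)$ has one factor $H^*(BS^1)$ for each block. If there are $m_k$ blocks of size $k$, the stabilizer of $F$ is $\prod_k S_k\wr S_{m_k}$. Taking invariants therefore produces graded symmetric powers.

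Graded symmetric powers are counted by $\mathrm{Exp}$ in the variables $-t,x,y,z$. Both $q$ and $s=-u$ are monomials in these variables. Thus (6) for the smallest flat, averaged over $S_n$, becomes
$$\sum_{n\ge0}z^n\prod_{d=1}^n\frac{(1+uq^{d-1})^r}{1-q^d}=\mathrm{Exp}\sum_{n\ge1}\frac{e_nz^n}{1-q},$$
and (7) becomes
$$1+(1+u)^r\sum_{n\ge1}\Phi_nz^n=\mathrm{Exp}\sum_{n\ge1}e_nz^n.$$
Eliminating the $e_n$ gives the result. ∎

## 6. Proof of Theorem C

By Lemma 2.1 and [BL], we may assume that $K$ is simple and simply connected. Then $Y=M/T$ is simply connected, being the quotient of a simply connected manifold by a compact connected group.

Let $Y'\subset Y$ be the subcomplex of orbits of dimension less than $\ell$. Let $O_1$ be an open neighbourhood that deformation retracts onto $Y'$, and let $O_2=Y\setminus Y'$.

Take $c\in H^k(Y)$ with $k>0$. By (5), $c$ comes from $H^k(Y,Y')$, so it vanishes on $O_1$. Its pullback to $H_T^*(M)$ then vanishes on $M^T$, and so is zero by (T3). Over $O_2$ the stabilizers are finite, so $H^*(O_2)$ is the equivariant cohomology of the preimage of $O_2$. Hence $c$ also vanishes on $O_2$.

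The Mayer–Vietoris connecting map is therefore onto $\widetilde H^*(Y)$. It is induced by a map $Y\to\Sigma(O_1\cap O_2)$, which is thus injective on homology. Since $H_1(Y)=0$, this remains true after attaching arcs to make $O_1\cap O_2$ connected.

A simply connected suspension is rationally a wedge of spheres [FHT, Theorem 24.5]. Projecting to a suitable subwedge gives a rational equivalence from $Y$ to a wedge of spheres. So the rational Hurewicz map of $Y$ is onto in positive degrees.

By (T1), $Y\to\mathfrak X_r(K)$ is onto in homology, so the same holds for the Hurewicz map of $\mathfrak X_r(K)$. Spheres representing a basis of reduced homology then give a rational equivalence $\bigvee S^{k_i}\to\mathfrak X_r(K)$. The loop space homology of this wedge is a tensor algebra, and the Milnor–Moore theorem gives the formula for the $\rho_k$.

It remains to bound the $k_i$. At $q=0$, the sum over $F$ in (1) vanishes unless $F'=0$. Since $\mathcal I_0^1=0$, we get $\Phi(0,u)=1$. Modulo $u^2$, formula (1) has the form $a(q)+r\,b(q)u$, with $a$ and $b$ independent of $r$. For $r=1$ the space $K/K=T/W$ is rationally acyclic, so $a=1$ and $b=0$.

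Thus $qu^2$ divides $Q$, and $k_i\ge\ell+4$. For $\ell=1$, Baird's formula gives $k_i\geq6$ [FLR, Lemma 8.2]. This proves Theorem C. ∎

Theorem D(2) follows, because a simply connected finite complex has finitely generated homotopy groups.

## 7. Proof of Theorem D(1)

For real reductive $G$ we have $\mathfrak X_r(G)\simeq\mathfrak X_r(K)$ [CFLO]. Passing to $[K,K]$ does not change $\pi_k$ for $k\ge2$ [FLR, Theorem 3.3]. So let $K=\widetilde K/\pi$ be semisimple, with $\widetilde K$ simply connected. Then $X=M/K$ is simply connected, and we must prove $H_2(X)=0$. Homology is integral in this section.

Let $E=EK\times_KM$, with projection $p:E\to X$. The trivial representation gives a section of $E\to BK$, and $\pi_2(M)=0$. So $\pi_1(E)=\pi^r$. The group $\pi_2(E)$ is carried by the section, which $p$ collapses to a point.

A $K$-CW structure on $M$ gives a spectral sequence with low-degree exact sequence
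$$H_2(E)\xrightarrow{p_*}H_2(X)\to\Gamma\xrightarrow{\ \epsilon\ }H_1(E)=\pi^r.$$
Here $\Gamma$ is the zeroth Bredon homology of $M$ with coefficients $K/H\mapsto H_1(BH)=\pi_0(H)^{\rm ab}$. We show that $\epsilon$ is injective and that $p_*=0$.

Each $x\in M$ gives a homomorphism $K_x\to\Gamma$, written $g\mapsto[x,g]$. These symbols generate $\Gamma$ and are invariant under simultaneous conjugation. They are locally constant on the space of pairs $(x,g)$ with $g\in K_x$, because every orbit is an equivariant deformation retract of a neighbourhood.

Join $1$ to $g$ by a path $g_\tau$ in $K$. Up to orientation, $\epsilon[x,g]$ is represented by the loop $g_\tau xg_\tau^{-1}$ in $M$. So, up to an overall sign, it equals
$$\kappa(x,g)=(\tilde g\tilde x_i\tilde g^{-1}\tilde x_i^{-1})_{i=1}^r\in\pi^r,$$
where tildes denote lifts to $\widetilde K$.

**Claim 1.** *For each $\zeta\in\pi^r$, the pairs with $\kappa(x,g)=\zeta$ form a path connected set.*

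Conjugacy classes of $\widetilde K$ are parametrized by a closed alcove $\mathcal A$, on which the centre acts by affine maps. Let $\mathcal A^\zeta$ be the convex subset fixed by all the $\zeta_i$. Representing the linear parts of these affine maps in the normalizer of the torus gives elements $n_i\in\widetilde K$ with
$$n_i\exp(\xi)n_i^{-1}=\zeta_i^{-1}\exp(\xi)\qquad\text{for all }\xi\in\mathcal A^\zeta.$$

If $\kappa(x,g)=\zeta$, then $\tilde x_i\tilde g\tilde x_i^{-1}=\zeta_i^{-1}\tilde g$. After conjugation we may assume $\tilde g=\exp\xi$ with $\xi\in\mathcal A^\zeta$. Then $n_i^{-1}\tilde x_i$ lies in the centralizer of $\tilde g$, which is connected because $\widetilde K$ is simply connected. So we can move each $\tilde x_i$ to $n_i$, and then move $\xi$ freely in $\mathcal A^\zeta$. This proves the claim.

**Claim 2.** *For any $\zeta,\zeta'\in\pi^r$ there are $x\in M$ and $g,g'\in K_x$ with $\kappa(x,g)=\zeta$ and $\kappa(x,g')=\zeta'$.*

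A simple group not of type A has a proper semisimple subgroup of maximal rank [BS]. Iterating, we get a homomorphism $\prod_j\mathrm{SU}_{m_j}\to\widetilde K$ with finite kernel and image of maximal rank. Every element of $\pi$ lifts to a central element of the source.

In $\mathrm{SU}_m$, suitable scalar multiples $a,b$ of the clock and shift matrices have a commutator that generates the centre. So the monomials $a^ib^j$ realize any prescribed pair of central commutators with $a$ and $b$. Choose $g,g'$ and the $x_i$ in this way, factor by factor. This proves the claim.

By Claims 1 and 2, the rule $\sigma(\kappa(x,g))=[x,g]$ defines a map $\sigma:\pi^r\to\Gamma$. By Claim 2 and additivity in $g$, it is a homomorphism. It is onto and $\epsilon\sigma=\pm\mathrm{id}$. Hence $\epsilon$ is injective.

For $p_*$ we use Hopf's exact sequence
$$\pi_2(E)\to H_2(E)\to\Lambda^2(\pi^r)\to0.$$
Since $p$ kills $\pi_2(E)$, it suffices to lift each $\zeta\wedge\zeta'$ to a class killed by $p_*$.

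Choose $(x,g)$ with $\kappa(x,g)=\zeta$, and a maximal torus $T$ containing $g$. Choose a loop $\gamma$ in $T^r$, based at $1$, that represents $\zeta'$. The loop $x\gamma$ is fixed by $g$. If $e_\tau$ is a path in $EK$ from $e_0$ to $e_0g$, then
$$(\tau,\theta)\mapsto[e_\tau,x\gamma(\theta)]$$
is a torus in $E$ whose class lifts $\pm\zeta\wedge\zeta'$. Its composite with $p$ is independent of $\tau$, so it is zero in $H_2(X)$. Thus $p_*=0$, and $H_2(X)=0$. ∎

## 8. Proof of Theorem D(3) and D(4)

For a locally compact space $Z$, let $\nu(Z)$ be the least $k$ such that $H_c^k(Z;\Lambda)\ne0$ for some abelian group $\Lambda$. Put $\nu(Z)=\infty$ if there is none. A lower bound for $\nu$ passes from the strata of a finite filtration to the whole space. By the Leray spectral sequence with compact supports, it also passes from the fibres of a map to its source.

**Lemma 8.1.** *Let a compact connected group $H$ act orthogonally and nontrivially on $V$. Let $\Sigma$ be the unit sphere of $(V^H)^\perp$.*

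*(a) We have $\nu(V/H)\ge\dim V^H+3$.*

*(b) Suppose that $\dim\Sigma\ge3$, that all stabilizers on $\Sigma$ are connected, and that their fundamental groups generate $\pi_1H$. Then $\nu(V/H)\ge\dim V^H+4$.*

*Proof.* We have $H_c^k(V/H;\Lambda)=\widetilde H^{k-1-\dim V^H}(\Sigma/H;\Lambda)$. The space $\Sigma/H$ is a point if $\dim\Sigma=1$, and is simply connected otherwise. This proves (a).

In (b), the fibres of $EH\times_H\Sigma\to\Sigma/H$ are simply connected. So $H^2(\Sigma/H;\Lambda)$ embeds in $H_H^2(\Sigma;\Lambda)=\mathrm{Hom}(\pi_1H,\Lambda)$. Its image restricts to zero on every stabilizer, and is therefore zero. ∎

Let $\mathrm{Herm}_m$ be the space of Hermitian $m\times m$ matrices.

**Lemma 8.2.** *Let $m\ge3$, and let $H$ be the unitary group of a unital $*$-subalgebra of $M_m(\mathbb C)$. Then $\nu(\mathrm{Herm}_m/H)\ge7$.*

*Proof.* Write $\mathbb C^m=\bigoplus_{i=1}^sE_i\otimes\mathbb C^{k_i}$ and $H=\prod \mathrm U(E_i)$. The fixed subspace has dimension $\sum k_i^2$. If the action is trivial, then $\nu=m^2\geq 9$. If it is nontrivial and $\sum k_i^2\ge4$, apply Lemma 8.1(a).

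So assume that all $k_i=1$ and $s\le3$. All stabilizers below are unitary groups of $*$-algebras, hence connected.

If $s=1$, the quotient is a closed Weyl chamber, and $\nu=\infty$.

If $s=3$, each $\mathrm U(E_i)$ fixes the off-diagonal block between the other two summands. So Lemma 8.1(b) applies.

If $s=2$, let $a\ge b$ be the dimensions of the two summands, so that $a\ge2$. Stratify by the rank $c$ of the off-diagonal block. By polar decomposition and the logarithm, the stratum is
$$(\mathrm{Herm}_a\times\mathrm{Herm}_b\times\mathrm{Herm}_c)/(\mathrm U_c\times \mathrm U_{a-c}\times \mathrm U_{b-c}).$$

- For $c=0$, this is a product of closed Weyl chambers, and $\nu=\infty$.
- For $0<c<a$, the action is nontrivial and the fixed subspace has dimension at least $4$. Apply Lemma 8.1(a).
- For $c=a$, it is $\mathrm{Herm}_a^3/\mathrm U_a$. The fixed subspace has dimension $3$, and a maximal torus fixes a point of $\Sigma$. Apply Lemma 8.1(b). ∎

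*Proof of D(3).* Put $X_m=\mathfrak X_r(\mathrm U_m)$. Adding a trivial summand embeds $X_{m-1}$ in $X_m$. The determinant identifies both fundamental groups with $\mathbb Z^r$. We show that the pair $(X_m,X_{m-1})$ is $6$-connected for $m\ge3$. By the relative Hurewicz theorem for universal covers, it suffices to prove
$$H_c^k(X_m\setminus X_{m-1};\mathcal L)=0\qquad(k\le6)$$
for every local system $\mathcal L$ on $X_m$.

The complement $X_m\setminus X_{m-1}$ consists of the tuples $(g_j)$ with no common nonzero fixed vector. Stratify it by the ranks $p_j=\operatorname{rank}(g_j-1)$. On each stratum the determinants have continuous logarithms, obtained by taking the arguments of the eigenvalues in $[0,2\pi)$. So $\mathcal L$ is constant there.

Choose a homeomorphism $\varphi:S^1\setminus\{1\}\to(0,\infty)$ and put $\varphi(1)=0$. Then $g_j\mapsto\varphi(g_j)$ identifies the unitary matrices with $\operatorname{rank}(g_j-1)=p_j$ with the positive semidefinite matrices of rank $p_j$. Write $\varphi(g_j)=a_ja_j^*$, where $a_j:\mathbb C^{p_j}\to\mathbb C^m$ is injective and unique up to $\mathrm U_{p_j}$.

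Put $p=\sum p_j$ and $L=\prod \mathrm U_{p_j}$. The absence of a common fixed vector means that $a=(a_1,\dots,a_r):\mathbb C^p\to\mathbb C^m$ is onto. So $a\mapsto a^*a$ identifies the stratum with
$$\{A\in\mathrm{Herm}_p:\ A\ge0,\ \operatorname{rank}A=m,\ \ker A\cap\mathbb C^{p_j}=0\text{ for all }j\}/L.$$

Map this space to $\mathrm{Gr}_m(\mathbb C^p)/L$ by taking the image of $A$. The kernel conditions depend only on this image. A nonempty fibre, over a subspace $E$, is therefore the space of positive definite operators on $E$ modulo the stabilizer of $E$.

That stabilizer is the unitary group of the algebra of block diagonal matrices commuting with the orthogonal projection onto $E$. Its image $H$ in $\mathrm U(E)$ is the unitary group of the image of this algebra. So the fibre is $\mathrm{Herm}_m/H$ with $H$ as in Lemma 8.2. This proves the required vanishing.

Hence $\pi_kX_n=\pi_k(\operatorname{colim}_m X_m)$ for $n\ge2$ and $k\le5$. Lawson proved that this colimit is homotopy equivalent to $(S^1)^r$ [L]. The case $n=1$ is trivial, and the case of $\mathrm{SL}_n$ follows from [FLR, Theorem 3.3]. ∎

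*Proof of D(4).* A triple of unit quaternions $(g_1,g_2,g_3)$ is determined up to conjugation by the Gram matrix $A$ and the determinant $\delta$ of the vectors $1,g_1,g_2,g_3\in\mathbb R^4$. Here $A$ is any positive semidefinite matrix with unit diagonal, and $\delta^2=\det A$. So $\mathfrak X_3(\mathrm{SU}_2)$ is the double of a convex body in $\mathbb R^6$.

The group $D=\{\pm1\}^3$ acts on the six off-diagonal entries and on $\delta$ through its seven nontrivial characters. Therefore $X=\mathfrak X_3(\mathrm{SO}_3)$ is $S^6/D$, where $S^6$ is the unit sphere in the sum of these characters.

Triangulate $S^6$ as the boundary of the cross-polytope, and consider the spectral sequence
$$E_1^{i,j}=\bigoplus_{\text{orbits of $i$-simplices }\sigma}H^j(BD_\sigma;\mathbb F_2)\ \Longrightarrow\ H_D^{i+j}(S^6;\mathbb F_2).$$
The orbits of simplices with nontrivial stabilizer are as follows.

- There are $7$ orbits of vertices, whose stabilizers are the subgroups of order $4$.
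- There are $21$ orbits of edges, with stabilizers of order $2$.
- There are $14$ orbits of triangles with stabilizers of order $2$, two for each dependent triple of characters. The two have the same faces and the same stabilizer.

So the row $j=1$ is $\mathbb F_2^{14}\to\mathbb F_2^{21}\to\mathbb F_2^{14}$. The first map kills the image of $H^1(BD;\mathbb F_2)$, so it has rank at most $11$. The second has rank at most $7$. Hence $\dim E_2^{1,1}\ge3$.

The group $H_D^2(S^6;\mathbb F_2)=H^2(BD;\mathbb F_2)$ is detected on the subgroups of order $4$, so $E_\infty^{1,1}=0$. Thus $d_2$ embeds $E_2^{1,1}$ in $E_2^{3,0}=H^3(X;\mathbb F_2)$. Since $X$ is $2$-connected by D(1), we conclude that $\pi_3X=H_3(X;\mathbb Z)\ne0$. ∎
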